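\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=purple]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathbf{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{An elementary derivation of the free energy of orthogonal-invariant quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ryan's formula for the free energy of the orthogonal-invariant quantum spin systems on the complete graph, in spins $\frac12$ and $1$ and for all real couplings. It uses only the spectral theorem for matrices and Jensen's inequality. The same argument gives the free energy in every spin, with an error of order $n^{-1/2}$ on $n$ vertices.

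The main step is to condition the Gibbs state on a few small blocks of spins, each block being measured in the eigenbasis of one term of the interaction. The energy is then determined by expanding two squares. No representation theory or de Finetti theorem is needed.
\end{abstract}

\section{Introduction}

The complete graph is one of the few settings in which the free energy of a quantum spin system can be found exactly. T\'oth \cite{Toth} and Penrose \cite{Penrose} treated the spin $\frac12$ Heisenberg ferromagnet, and Bj\"ornberg \cite{Bjornberg} the interchange model in arbitrary spin. Ryan \cite{Ryan} considered the general orthogonal-invariant pair interaction, which goes back to Ueltschi \cite{Ueltschi} and includes the spin $\frac12$ XXZ and spin $1$ bilinear-biquadratic models. The main theorem of \cite{Ryan}, restated as Theorem \ref{thm:main} below, gives the free energy in these two spins. It is proved there by diagonalising the Hamiltonian through Schur--Weyl duality, and the hard part is to decide which branching coefficients from the Brauer algebra to the symmetric group vanish.

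A second route is through the mean-field variational principle of Fannes, Spohn and Verbeure \cite{FSV} (see also Raggio and Werner \cite{RW}), which expresses the free energy as a maximum over states of a single spin. Olander \cite{Olander} recently studied this variational problem for orthogonal-invariant models on complete multipartite graphs, and the trace identities and rearrangement bound that we use for a single spin appear in that paper. The single-spin problem is easy, so the difficulty of this route lies in the variational principle itself. Its usual proof passes to infinite volume, applies St\o rmer's quantum de Finetti theorem \cite{Stormer}, and computes the mean entropy of a mixture of product states. In spin $\frac12$ there are also proofs by coherent states \cite{MW} and by random perturbation of the Hamiltonian \cite{Manai}.

In this paper we prove the variational principle from scratch in about a page, and deduce Theorem \ref{thm:main}. The idea of measuring a few spins and conditioning on the outcome is taken from Brand\~ao and Harrow \cite{BH}. It was applied to free energies by Bravyi, Chowdhury, Gosset and Wocjan \cite{BCGW} and by Bergamaschi \cite{Bergamaschi}, following classical work of Risteski \cite{Risteski}. These quantum results hold without permutation symmetry. They control correlations through informationally complete measurements, the chain rule for mutual information and Pinsker's inequality.

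Our contribution is to replace all of that machinery, on the complete graph, by a measurement adapted to the interaction. We write the interaction as $\sum_j c_jA^j\otimes A^j$, and measure $A^j$ on the $j$th of a fixed number of small blocks. What remains is a second-moment calculation, of the kind familiar from the law of large numbers for exchangeable random variables (see \cite{FV} for a related use of a positive square). The entropy bound is one application of the Gibbs inequality, and does not require subadditivity as a separate input. The argument does not depend on the spin or on the signs of the couplings, so it also covers the higher-spin cases left open in \cite{Ryan}. Unlike the method of that paper, it does not give the spectrum in finite volume.

Section \ref{sec:results} contains the definitions and statements, and Section \ref{sec:gibbs} the Gibbs inequality. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from the variational principle, Proposition \ref{prop:mf}, whose proof is given in Section \ref{sec:cond}. Section \ref{sec:higher} deals with higher spins and is not needed for Theorem \ref{thm:main}.

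\subsection{Models and results}\label{sec:results}

For spin $S\ge\frac12$ put $\theta=2S+1$, and let $\cH=\mathbb{C}^\theta$ have orthonormal basis $|1\rangle,\dots,|\theta\rangle$. The transpose $A^\tp$ of a matrix is taken in this basis. The system on the vertex set $V=\{1,\dots,n\}$ has Hilbert space $\cH^{\otimes V}$. We write $A_v$ for an operator $A$ on $\cH$ acting at the vertex $v$, and $h_{u,v}$ for an operator $h$ on $\cH\otimes\cH$ acting at the vertices $u,v$. Let
\[
T=\sum_{a,b=1}^\theta|a,b\rangle\langle b,a|,
\qquad
Q=\sum_{a,b=1}^\theta|a,a\rangle\langle b,b|.
\]
For $L_1,L_2\in\mathbb{R}$, the Hamiltonian and the partition function are
\begin{equation}\label{eq:H}
H=-\sum_{u<v}\big(L_1T_{u,v}+L_2Q_{u,v}\big),
\qquad
Z_{n,\theta}(L_1,L_2)=\tr e^{-H/n}.
\end{equation}
Let $\Delta_\theta$ be the set of $x\in\mathbb{R}^\theta$ with $x_1\ge\dots\ge x_\theta\ge0$ and $\sum_ix_i=1$. For $x\in\Delta_\theta$ and $y\ge0$ set
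\[
\phi(x,y)=\frac12\Big((L_1+L_2)\sum_{i=1}^\theta x_i^2-L_2y^2\Big)-\sum_{i=1}^\theta x_i\log x_i,
\]
with $0\log0=0$. The following is Theorem 1.1 of \cite{Ryan}, where our $y$ is called $y_1$.

\begin{thm}\label{thm:main}
Let $\theta\in\{2,3\}$ and $L_1,L_2\in\mathbb{R}$. Then
\[
\lim_{n\to\infty}\frac1n\log Z_{n,\theta}(L_1,L_2)=\max_{(x,y)\in\Delta^*_\theta}\phi(x,y),
\]
where $\Delta_\theta^*=\{(x,y)\mid x\in\Delta_\theta,\ 0\le y\le x_1-x_\theta\}$.
\end{thm}

In higher spins only the range of $y$ changes. Define
\[
d(x)=\Big(\sum_{i=1}^{\lfloor\theta/2\rfloor}(x_i-x_{\theta+1-i})^2\Big)^{1/2},
\]
which equals $x_1-x_\theta$ for $\theta=2,3$.

\begin{thm}\label{thm:higher}
Fix $\theta\ge2$ and $L_1,L_2\in\mathbb{R}$. Then, as $n\to\infty$,
\[
\frac1n\log Z_{n,\theta}(L_1,L_2)=\max_{x\in\Delta_\theta,\ 0\le y\le d(x)}\phi(x,y)+O(n^{-1/2}).
\]
\end{thm}

If $L_2\ge0$ the maximum is attained at $y=0$, and we recover Theorem 1.2 of \cite{Ryan}. If $L_2<0$ it is attained at $y=d(x)$; for $\theta>3$ this is the case not covered there.

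\section{The Gibbs inequality}\label{sec:gibbs}

A \emph{state} is a positive semidefinite matrix $\sigma$ of trace one. Its entropy is $s(\sigma)=-\tr(\sigma\log\sigma)$. Looking at eigenvalues, we see that $s(\sigma)\ge0$ and $s(\sigma^{\otimes n})=ns(\sigma)$. The only other fact about entropy that we need is the following standard one.

\begin{lem}\label{lem:gibbs}
For every Hermitian matrix $M$ and every state $\sigma$ of the same size,
\[
\tr(\sigma M)+s(\sigma)\le\log\tr e^M,
\]
with equality when $\sigma=e^M/\tr e^M$.
\end{lem}

\begin{proof}
Let $w_i$ be an orthonormal eigenbasis of $\sigma$, with eigenvalues $q_i$, and put $\mu_i=\langle w_i|M|w_i\rangle$. The left hand side is
\[
\sum_{i:\,q_i>0}q_i\log\frac{e^{\mu_i}}{q_i}
\le\log\sum_ie^{\mu_i}
\le\log\sum_i\langle w_i|e^M|w_i\rangle=\log\tr e^M.
\]
Here we used concavity of the logarithm, and then convexity of the exponential, expanding $w_i$ in an eigenbasis of $M$. For $\sigma=e^M/\tr e^M$, equality follows from $\log\sigma=M-(\log\tr e^M)\id$.
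\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by stating the mean-field variational principle. It is proved in Section \ref{sec:cond}, using only Lemma \ref{lem:gibbs}.

\begin{prop}\label{prop:mf}
Fix $\theta\ge2$ and a Hermitian operator $h$ on $\cH\otimes\cH$ with $ThT=h$. Let $K=\frac1n\sum_{u<v}h_{u,v}$, and for states $\rho$ on $\cH$ let
\[
F(\rho)=\tfrac12\tr[h(\rho\otimes\rho)]+s(\rho).
\]
Then $\frac1n\log\tr e^K=\max_\rho F(\rho)+O(n^{-1/2})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $h=L_1T+L_2Q$, so that $K=-H/n$ by \eqref{eq:H}. For any state $\rho$ on $\cH$,
\[
\tr[T(\rho\otimes\rho)]=\sum_{a,b}\rho_{ab}\rho_{ba}=\tr(\rho^2),
\qquad
\tr[Q(\rho\otimes\rho)]=\sum_{a,b}\rho_{ab}^2=\tr(\rho\rho^\tp).
\]
Let $x(\rho)\in\Delta_\theta$ be the list of eigenvalues of $\rho$. Since $\rho-\rho^\tp$ is Hermitian, we can define $y(\rho)\ge0$ by
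\begin{equation}\label{eq:y}
y(\rho)^2=\tfrac12\tr\big[(\rho-\rho^\tp)^2\big]=\tr(\rho^2)-\tr(\rho\rho^\tp).
\end{equation}
Then, for any $\theta$,
\begin{equation}\label{eq:Fphi}
F(\rho)=\phi\big(x(\rho),y(\rho)\big).
\end{equation}
By Proposition \ref{prop:mf}, it suffices to show that for $\theta=2,3$ the pairs $(x(\rho),y(\rho))$ make up exactly the set $\Delta_\theta^*$.

Let $(x,y)=(x(\rho),y(\rho))$. The matrix $\rho-\rho^\tp$ is minus its own transpose, so its spectrum is symmetric about zero. By \eqref{eq:y}, its eigenvalues are therefore $\pm y$, together with $0$ if $\theta=3$. As $\rho\le x_1\id$ and $\rho^\tp\ge x_\theta\id$, we get $y\le x_1-x_\theta$.

Conversely, given $(x,y)\in\Delta_\theta^*$, choose $t\in\mathbb{R}$ with $t^2+y^2=(x_1-x_\theta)^2$. The matrix
\begin{equation}\label{eq:block}
\frac12\begin{pmatrix}x_1+x_\theta+t&-\mathrm{i}y\\ \mathrm{i}y&x_1+x_\theta-t\end{pmatrix}
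\end{equation}
has eigenvalues $x_1$ and $x_\theta$. Let $\rho$ be this matrix if $\theta=2$, and its direct sum with the $1\times1$ matrix $(x_2)$ if $\theta=3$. Then $\rho$ is a state with $x(\rho)=x$ and $y(\rho)=y$.
\end{proof}

\section{Proof of Theorem \ref{thm:higher}}\label{sec:higher}

\begin{proof}
By Proposition \ref{prop:mf} and \eqref{eq:Fphi}, we must show that $y(\rho)$ ranges over $[0,d(x)]$ as $\rho$ ranges over the states with $x(\rho)=x$.

Let $\alpha\in[0,1]$. For each $i\le\theta/2$, form the matrix \eqref{eq:block} with $x_i$, $x_{\theta+1-i}$ and $\alpha(x_i-x_{\theta+1-i})$ in place of $x_1$, $x_\theta$ and $y$. The direct sum $\rho$ of these matrices, and of $(x_{(\theta+1)/2})$ if $\theta$ is odd, has $x(\rho)=x$ and $y(\rho)=\alpha d(x)$.

The bound $y(\rho)\le d(x)$ is a case of von Neumann's trace inequality, whose short proof we include. Put $x_{\theta+1}=0$ and $\delta_k=x_k-x_{k+1}\ge0$. Then $\rho=\sum_{k=1}^\theta\delta_k\Pi_k$, where $\Pi_k$ projects onto the first $k$ vectors of an ordered orthonormal eigenbasis. A product of two orthogonal projections has non-negative trace. Applying this to $\Pi_k\Pi_l^\tp$ and to $(\id-\Pi_k)(\id-\Pi_l^\tp)$ gives
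\[
\tr(\Pi_k\Pi_l^\tp)\ge\max(0,k+l-\theta)=\#\{i\mid i\le k,\ \theta+1-i\le l\}.
\]
Multiplying by $\delta_k\delta_l$ and summing, we obtain $\tr(\rho\rho^\tp)\ge\sum_ix_ix_{\theta+1-i}$. Hence, by \eqref{eq:y},
\[
y(\rho)^2\le\sum_{i=1}^\theta\big(x_i^2-x_ix_{\theta+1-i}\big)=d(x)^2.\qedhere
\]
\end{proof}

\section{Conditioning on blocks}\label{sec:cond}

It remains to prove Proposition \ref{prop:mf}. The lower bound comes from product states. For the upper bound we construct a random single-spin state which on average has almost the same energy per vertex as the Gibbs state, and almost as much entropy.

\begin{proof}[Proof of Proposition \ref{prop:mf}]
Let $r=\theta^2$, and let $E^1,\dots,E^r$ be a real basis of the Hermitian operators on $\cH$. The coefficients of $h$ in the basis $E^j\otimes E^k$ form a real matrix, which is symmetric because $ThT=h$. Diagonalising this matrix and rescaling, we can write
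\begin{equation}\label{eq:h}
h=\sum_{j=1}^rc_j\,A^j\otimes A^j,
\end{equation}
where the $c_j$ are real and the $A^j$ are Hermitian with operator norm at most $1$. Let $C=\sum_j|c_j|$, so that $\|h\|\le C$.

\medskip\noindent\emph{Lower bound.}
For any state $\rho$ on $\cH$, Lemma \ref{lem:gibbs} applied to $K$ and $\rho^{\otimes n}$ gives
\[
\frac1n\log\tr e^K\ge\frac{n-1}{2n}\tr[h(\rho\otimes\rho)]+s(\rho)\ge F(\rho)-\frac{C}{2n}.
\]

\medskip\noindent\emph{Conditioning.}
Let $\sigma=e^K/\tr e^K$, and write $\langle\,\cdot\,\rangle=\tr(\sigma\,\cdot\,)$. The state $\sigma$ is positive definite and invariant under permutations of $V$. Let $m=\lceil\sqrt n\,\rceil$, and take $n$ large enough that $n\ge(r+1)m$. Split $V$ into blocks $B_1,\dots,B_r$ of size $m$ and a remainder $R$, so that $|R|\ge m$.

At each vertex of $B_j$ take an orthonormal eigenbasis of $A^j$. The tensor products of these vectors form an orthonormal basis $\{|z\rangle\}$ of $\cH^{\otimes(V\setminus R)}$, with $\theta^{rm}$ elements. Put $P_z=|z\rangle\langle z|\otimes\id_R$ and $p_z=\langle P_z\rangle$. The $p_z$ are positive and sum to one. Define $\rho_z$ by
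\begin{equation}\label{eq:rhoz}
\langle P_zA_v\rangle=p_z\tr(\rho_zA)\qquad\text{for all operators $A$ on $\cH$},
\end{equation}
where $v\in R$. By permutation invariance, the choice of $v$ does not matter. The left hand side is positive for every non-zero $A\ge0$ and equals $p_z$ for $A=\id$, so $\rho_z$ is a positive definite state.

\medskip\noindent\emph{Entropy.}
Let $M=\sum_z\sum_{v\in R}P_z(\log\rho_z)_v$. Then $e^M=\sum_z|z\rangle\langle z|\otimes\rho_z^{\otimes R}$ has trace $\theta^{rm}$, and \eqref{eq:rhoz} gives $\langle M\rangle=-|R|\sum_zp_zs(\rho_z)$. By Lemma \ref{lem:gibbs} and $|R|\le n$,
\begin{equation}\label{eq:entropy}
s(\sigma)\le n\sum_zp_zs(\rho_z)+rm\log\theta.
\end{equation}

\medskip\noindent\emph{Energy.}
Fix $j$, write $A=A^j$, and let $\gamma$ be the common value of $\langle A_uA_v\rangle$ for $u\ne v$. Consider the Hermitian operators
\[
X=\frac1m\sum_{u\in B_j}A_u,\qquad
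Y=\frac1{|R|}\sum_{v\in R}A_v,\qquad
U=\sum_z\tr(\rho_zA)P_z.
\]
When we expand $X^2$ or $Y^2$, at most a fraction $1/m$ of the terms have a repeated vertex, and in $XY$ none do. Since $\|A\|\le1$,
\[
\langle X^2\rangle\le\gamma+\frac2m,\qquad
\langle Y^2\rangle\le\gamma+\frac2m,\qquad
\langle XY\rangle=\gamma.
\]
By our choice of basis, $X$ is a linear combination of the $P_z$, as is $U$. In particular $X$, $Y$ and $U$ commute. Moreover $\langle P_zY\rangle=\langle P_zU\rangle$ for every $z$, by \eqref{eq:rhoz}, and taking linear combinations gives $\langle XU\rangle=\langle XY\rangle=\gamma$ and $\langle UY\rangle=\langle U^2\rangle$. Therefore
\begin{align*}
0&\le\langle(X-U)^2\rangle=\langle X^2\rangle-2\gamma+\langle U^2\rangle\le\langle U^2\rangle-\gamma+\frac2m,\\
0&\le\langle(Y-U)^2\rangle=\langle Y^2\rangle-\langle U^2\rangle\le\gamma-\langle U^2\rangle+\frac2m.
\end{align*}
So $\gamma=\langle A_1A_2\rangle$ lies within $2/m$ of $\langle U^2\rangle=\sum_zp_z\tr[(A\otimes A)(\rho_z\otimes\rho_z)]$. This holds for each $j$ with the same $p_z$ and $\rho_z$. Multiplying by $c_j$ and summing as in \eqref{eq:h}, we get
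\begin{equation}\label{eq:energy}
\langle h_{1,2}\rangle\le\sum_zp_z\tr[h(\rho_z\otimes\rho_z)]+\frac{2C}m.
\end{equation}

\medskip\noindent\emph{Upper bound.}
The equality case of Lemma \ref{lem:gibbs}, followed by \eqref{eq:entropy} and \eqref{eq:energy}, gives
\[
\frac1n\log\tr e^K=\frac{n-1}{2n}\langle h_{1,2}\rangle+\frac{s(\sigma)}n
\le\sum_zp_zF(\rho_z)+\frac{C}{2n}+\frac Cm+\frac{rm\log\theta}{n}.
\]
The sum is at most $\max_\rho F(\rho)$, and the other three terms are $O(n^{-1/2})$. This proves Proposition \ref{prop:mf}, and with it Theorems \ref{thm:main} and \ref{thm:higher}.
\end{proof}

\end{document}
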